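\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\half}{\tfrac12}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Extreme values of the Riemann zeta function in every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\zeta(\half+it)$ takes values of Bondarenko--Seip size, with the best known constant, on every ray from the origin, and that for $L$-functions of any degree a prescribed argument costs at most a factor $\log t$ in modulus. We also show that $\zeta(\half+it)$ meets every segment $[z,Cz]$ with $z\neq0$, where $C$ is an absolute constant.
\end{abstract}

\maketitle
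\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Setup}
The largest known values of the Riemann zeta function on the critical line come from Soundararajan's resonance method \cite{Sound}, used with the long resonators of Bondarenko and Seip \cite{BS}. Put
$$\cL(T):=\exp\sqrt{\frac{\log T\log\log\log T}{\log\log T}}.$$
The record is due to de la Bret\`eche and Tenenbaum \cite{BT}: if $0\le\beta<1$ and $c<\sqrt{2(1-\beta)}$, then for all large $T$,
\begin{equation}\label{record}
\max_{T^\beta\le t\le T}|\zeta(\half+it)|\ge \cL(T)^c.
\end{equation}
Less is known about where in the plane the large values lie. Kalpokas, Korolev and Steuding \cite{KKS} show that the values on each ray from the origin are unbounded. Hough \cite{Hough} finds on each ray values of size $\exp(c\sqrt{\log T/\log\log T})$ for some $c>0$, and Peyrot \cite{Peyrot} does the same for Hecke--Maass $L$-functions. At the size \eqref{record} there are results on the sign of Hardy's function \cite{Mahatab} and on the real part of $\zeta$ \cite{YZ}, neither of which fixes the argument. We show that \eqref{record} holds in full on every ray.

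\begin{thm}\label{thm1}
Let $0\le\beta<1$ and $c<\sqrt{2(1-\beta)}$. For all sufficiently large $T$ and all $\theta\in\R$, there is $t\in[T^\beta,T]$ with
$$\arg\zeta(\half+it)\equiv\theta \pmod{2\pi}\qquad\text{and}\qquad |\zeta(\half+it)|\ge\cL(T)^c.$$
\end{thm}

This is a case of a general statement. By an \emph{$L$-function} we mean a Dirichlet series $L(s)$, absolutely convergent for $\Re(s)>1$, such that $(s-1)^mL(s)$ is entire of finite order for some $m$, and
$$\Lambda(s):=Q^s\prod_{j=1}^r\Gamma(\alpha_js+\beta_j)\,L(s)=\eta\,\overline{\Lambda(1-\bar s)},$$
where $r\ge1$, $Q>0$, $\alpha_j>0$, $\beta_j\in\C$ and $|\eta|=1$. The degree is $d=2\sum\alpha_j$. We assume neither an Euler product nor the Ramanujan conjecture.

\begin{thm}\label{thm2}
For every $L$-function there is a constant $C_L$ with the following property. Suppose that $\tau\ge C_L$ and $|L(\half+i\tau)|\ge C_L\log\tau$. Then for every $\theta\in\R$ there is $t$ with $|t-\tau|\le2\log\log\tau$ such that
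$$\arg L(\half+it)\equiv\theta\pmod{2\pi}\qquad\text{and}\qquad |L(\half+it)|\ge\frac{|L(\half+i\tau)|}{C_L\log\tau}.$$
\end{thm}

Thus the maximal order of $L$, whatever it may be, is the same on all rays up to one logarithm, and any improvement of \eqref{record} passes to Theorem \ref{thm1}. We note two further consequences. The case $\theta=\pi$ shows that the Lindel\"of hypothesis is equivalent to the one-sided bound $\zeta(\half+ig)\ge-g^\epsilon$, for every $\epsilon>0$, at all sufficiently large Gram points $g$. Next, let $L(s)=\sum a(n)n^{-s}$ lie in the Selberg class, with a polynomial Euler product and with $\sum_{p\le x}|a(p)|^2\sim\kappa x/\log x$, $\kappa>0$. Aistleitner and Pa\'nkowski \cite{AP} find $t\in[T,2T]$ with
$$\log|L(\half+it)|\ge(\sqrt\kappa+o(1))\sqrt{\frac{\log T}{\log\log T}}.$$
By Theorem \ref{thm2}, the same bound holds with any prescribed argument for some $t\in[T/2,3T]$, in every degree.

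Our last result prescribes the modulus as well, up to a bounded factor.

\begin{thm}\label{thm3}
There is an absolute constant $C$ such that, for all sufficiently large $T$ and all $z\in\C\setminus\{0\}$ with
$$\big|\log|z|\big|\le\frac{\sqrt{\log T}}{(\log\log T)^2},$$
there is $t\in[T,2T]$ for which $\zeta(\half+it)/z$ is real and lies in $[1,C]$.
\end{thm}

Ramachandra conjectured that the values $\zeta(\half+it)$ are dense in $\C$; see \cite{KN} for a conditional proof. This would follow if $C$ could be taken arbitrarily close to $1$. Our constant is large, and we do not prove the conjecture. Theorem \ref{thm3} does show, unconditionally, that the values on each ray have bounded multiplicative gaps from $0$ to $\infty$.

As in \cite{KKS} and \cite{Hough}, we detect a ray by comparing signed and unsigned moments over generalized Gram points. For Theorem \ref{thm2} we take these moments in a very short window around a given large value. There an interpolation formula replaces the resonator, so it does not matter how the large value was found. For Theorem \ref{thm3} we construct a weight that holds the Euler product of $\zeta$ near a chosen point.

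\subsection{Outline of proof}
We write the functional equation as $L(s)=\Delta(s)\overline{L(1-\bar s)}$, where
$$\Delta(s):=\eta\,Q^{1-2s}\prod_{j=1}^r\frac{\Gamma(\alpha_j(1-s)+\bar\beta_j)}{\Gamma(\alpha_js+\beta_j)}.$$
Since $|\Delta(\half+it)|=1$, the function
$$\ell(t):=-\frac{\Delta'}{\Delta}(\half+it)$$
is real. We shall see that $\ell(t)\sim d\log t$. For a large constant $t_0=t_0(L)$, we set
$$\cT_\theta:=\{t\ge t_0:\ \Delta(\half+it)=e^{2i\theta}\},\qquad F(t):=e^{-i\theta}L(\half+it).$$
The function $F$ is real on $\cT_\theta$, and $L(\half+it)$ has argument $\theta$ precisely when $F(t)>0$.

Given a large $\tau$, we pick $u_1<\tau<u_2$ in $\cT_{\theta+\pi/2}$ with
$$2\log\log\tau-1\le|u_i-\tau|\le2\log\log\tau,$$
which is possible by Lemma \ref{stirling} below. We define
$$\omega_\tau(t):=\frac{\exp(1-\cosh(t-\tau))}{\ell(t)}\qquad(u_1<t<u_2),$$
and $\omega_\tau(t):=0$ elsewhere. The theorems rest on two propositions.

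\begin{prop}\label{prop1}
For every $L$-function and all large $\tau$, we have
\begin{gather}
\sum_{t\in\cT_\theta}\omega_\tau(t)\ll1,\label{loc0}\\
|L(\half+i\tau)|\ll1+\log\tau\sum_{t\in\cT_\theta}|F(t)|\,\omega_\tau(t),\label{locU}\\
\sum_{t\in\cT_\theta}F(t)\,\omega_\tau(t)\ll1.\label{locS}
\end{gather}
\end{prop}

\begin{prop}\label{prop2}
Let $L=\zeta$, let $T$ be large, and let $V>0$ satisfy
\begin{equation}\label{Vrange}
|\log V|\le\frac{2\sqrt{\log T}}{(\log\log T)^2}.
\end{equation}
For every $\theta$ there is a non-negative weight $\omega_{T,V}$, supported in $[T,2T]$, such that
\begin{gather}
\sum_{t\in\cT_\theta}\omega_{T,V}(t)\ll T,\label{glo0}\\
\sum_{t\in\cT_\theta}F(t)^2\,\omega_{T,V}(t)\ll V^2T,\label{gloU}\\
\sum_{t\in\cT_\theta}F(t)\,\omega_{T,V}(t)=\Big(\frac1\pi+o(1)\Big)VT.\label{gloS}
\end{gather}
\end{prop}

Let us deduce the theorems. Adding \eqref{locU} and \eqref{locS}, we find $c_1>0$ such that
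$$\sum_{\substack{t\in\cT_\theta\\F(t)>0}}F(t)\,\omega_\tau(t)=\frac12\sum_{t\in\cT_\theta}\big(|F(t)|+F(t)\big)\omega_\tau(t)\ge c_1\frac{|L(\half+i\tau)|}{\log\tau}-O(1).$$
If $C_L$ is large, the error is at most half of the first term. By \eqref{loc0}, some $t\in\cT_\theta\cap(u_1,u_2)$ then has $F(t)>0$ and $F(t)\gg|L(\half+i\tau)|/\log\tau$. This proves Theorem \ref{thm2}.

For Theorem \ref{thm1}, choose $\beta'\in(\beta,1)$ and $c'$ with $\max(c,0)<c'<\sqrt{2(1-\beta')}$. By \eqref{record} there is $\tau\in[(T/2)^{\beta'},T/2]$ with $|\zeta(\half+i\tau)|\ge\cL(T/2)^{c'}$. For large $T$, the point $t$ given by Theorem \ref{thm2} lies in $[T^\beta,T]$, and $\cL(T/2)^{c'}/(C_\zeta\log T)\ge\cL(T)^c$.

For Theorem \ref{thm3}, let $B\ge1$ be an admissible implied constant in \eqref{glo0} and \eqref{gloU}, and take $V=16B|z|$. If $F$ has no value in $[V/(16B),16BV]$ on $\cT_\theta\cap[T,2T]$, then on this set
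$$F(t)\le\frac{V}{16B}+\frac{F(t)^2}{16BV}.$$
Summing against $\omega_{T,V}$ bounds the left side of \eqref{gloS} by $VT/8$, a contradiction. Hence Theorem \ref{thm3} holds with $C=256B^2$.

\subsection{Notations}
We write $s=\sigma+it$, and $p$ always denotes a prime. Implied constants may depend on $L$, and so are absolute when $L=\zeta$. All estimates, including the terms $o(1)$ as $T\to\infty$, are uniform in $\theta$ and in $V$ subject to \eqref{Vrange}. Note that \eqref{Vrange} gives $V=T^{o(1)}$. We may assume that $|\theta|\le\pi$, and we set $N:=T^{1/100}$.

\section{Preliminary lemmas}
We begin with the behaviour of $\Delta$.

\begin{lemma}\label{stirling}
There is a real constant $c_0$ such that, for $-1\le\sigma\le2$ and $t\ge t_0$,
\begin{gather}
\ell(t)=d\log t+c_0+O(1/t),\label{ell}\\
\Delta(\sigma+it)=\Delta(\half+it)\exp\Big(-(\sigma-\half)\big(d\log t+c_0+O(1/t)\big)\Big).\label{delta}
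\end{gather}
Consecutive points of $\cT_\theta$ near $t$ are at distance $\asymp1/\log t$.
\end{lemma}

\begin{proof}
If $t_0$ is large, $\Delta$ has neither zeros nor poles in this region, and
$$-\frac{\Delta'}{\Delta}(s)=2\log Q+\sum_j\alpha_j\Big(\frac{\Gamma'}{\Gamma}(\alpha_js+\beta_j)+\frac{\Gamma'}{\Gamma}(\alpha_j(1-s)+\bar\beta_j)\Big).$$
By Stirling's formula, the two terms in the bracket are $\log(\alpha_jt)\pm\pi i/2+O(1/t)$, with opposite signs. Hence $-\Delta'(s)/\Delta(s)=d\log t+c_0+O(1/t)$ with $c_0$ real. This gives \eqref{ell}, and integration in $\sigma$ gives \eqref{delta}. The last claim holds because $\arg\Delta(\half+it)$ has derivative $-\ell(t)$.
\end{proof}

Following Kalpokas and Steuding \cite{KS}, we treat sums over $\cT_\theta$ as sums of residues. We use the function
$$G(s):=\frac{e^{-i\theta}L(s)}{1-D(s)},\qquad D(s):=e^{-2i\theta}\Delta(s).$$

\begin{lemma}\label{Glemma}
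In the region $-1\le\sigma\le2$, $t\ge t_0$, the following hold.
\begin{itemize}
\item[(i)] The only singularities of $G$ are at the points $\half+it$ with $t\in\cT_\theta$. Each is at most a simple pole, with residue $F(t)/\ell(t)$.
\item[(ii)] $G(1-\bar s)=-\overline{G(s)}$.
\item[(iii)] $G(2+it)=e^{-i\theta}L(2+it)+O(t^{-3d/2})$. In particular, $G$ is bounded on the lines $\sigma=2$ and $\sigma=-1$.
\item[(iv)] There is $A=A(L)$ such that $G(\sigma+iu)\ll u^A$ for $u\in\cT_{\theta+\pi/2}$. For $L=\zeta$ we may take $A=1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{delta}, $|D(s)|=1$ only when $\sigma=\half$. At a point $\half+it$ where $D=1$, we have $(1-D)'=\ell(t)\ne0$. This proves (i). The functional equation gives
$$\overline{e^{-i\theta}L(1-\bar s)}=\frac{e^{-i\theta}L(s)}{D(s)},\qquad\overline{D(1-\bar s)}=\frac1{D(s)},$$
and (ii) follows. Part (iii) follows from \eqref{delta} and (ii).

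For (iv), we have $D(\half+iu)=-1$, so \eqref{delta} shows that $\Re D(\sigma+iu)\le0$. Therefore $|G(\sigma+iu)|\le|L(\sigma+iu)|$. By (ii) we may assume that $\sigma\ge\half$. There $L$ grows at most polynomially, by the Phragm\'en--Lindel\"of principle, and $\zeta(\sigma+iu)\ll u^{1/2}$.
\end{proof}

The next lemma is a standard sampling inequality for band-limited functions.

\begin{lemma}\label{sampling}
Let $f(t)=\sum_\nu b_\nu e^{i\nu t}$ be a finite sum with real frequencies $|\nu|\le2\log T$, and suppose that $f\ge0$ on $\R$. Then
$$\sum_{t\in\cT_\theta\cap[T,2T]}\frac{f(t)}{\ell(t)}\ll\int_{T/2}^{3T}f(v)\dd v+T^{-2}\|f\|_\infty.$$
\end{lemma}

\begin{proof}
Fix a Schwartz function $\rho$ with $\int\rho(u)e^{i\xi u}\dd u=1$ for $|\xi|\le2$. Then
$$f(t)=\log T\int_\R f(v)\,\rho\big((v-t)\log T\big)\dd v.$$
For $t\in[T,2T]$, the range $v\notin[T/2,3T]$ contributes $O(T^{-4}\|f\|_\infty)$. By Lemma \ref{stirling}, there are $O(T\log T)$ points $t$ in the sum, each has $\ell(t)\asymp\log T$, and $\sum_t|\rho((v-t)\log T)|\ll1$ for all $v$. The lemma follows.
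\end{proof}

Finally, we quote the twisted second moment of $\zeta$. The form below is obtained from \cite[Theorem 1]{BCR}, which has a much smaller error term, by polarization and a partition of unity.

\begin{lemma}\label{twisted}
Let $\psi$ be a fixed smooth function with compact support in $(0,\infty)$. For coprime positive integers $a,b$ with $ab\le N$,
$$\int_\R|\zeta(\half+it)|^2\Big(\frac ab\Big)^{-it}\psi\Big(\frac tT\Big)\dd t=\frac1{\sqrt{ab}}\int_\R\Big(\log\frac{t}{2\pi ab}+2\gamma\Big)\psi\Big(\frac tT\Big)\dd t+O(T^{9/10}),$$
where $\gamma$ is Euler's constant.
\end{lemma}

\section{Constructing the weight}
Here we construct $\omega_{T,V}$ and prove \eqref{loc0} and \eqref{glo0}.

Let $X_p$ be independent random variables, uniform on the unit circle, and extend them to a completely multiplicative function $X(n)$. A \emph{density} is a non-negative trigonometric polynomial
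$$W=\sum_{(a,b)=1}c(a,b)X(a)\overline{X(b)}$$
with $\E W=1$. Its coefficients satisfy $|c(a,b)|\le1$. Its \emph{length} is the largest $ab$ with $c(a,b)\neq0$. We put
\begin{align}
\mu(W)&:=\sum_n\frac{c(1,n)}{\sqrt n}=\E\Big[W\prod_p(1-X_pp^{-1/2})^{-1}\Big],\label{mudef}\\
g_W(\sigma)&:=\sum_{(a,b)=1}\frac{c(a,b)}{(ab)^\sigma}=\E\Big[W\prod_p\frac{1-p^{-2\sigma}}{|1-X_pp^{-\sigma}|^2}\Big]\qquad(\sigma>0).\label{gdef}
\end{align}
The products run over any finite set of primes containing those on which $W$ depends. The second identity comes from the Fourier series of the Poisson kernel. Both $\mu$ and $g$ are multiplicative over densities that depend on disjoint sets of primes.

\begin{lemma}\label{weight}
Let $T$ be large and let $V$ satisfy \eqref{Vrange}. There is a density $W$ of length at most $N$ such that
$$\mu(W)=(1+o(1))Ve^{i\theta},\qquad g_W(\half)\ll\frac{V^2}{\log T},\qquad g_W'(\half)\ll V^2.$$
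\end{lemma}

The proof occupies the next three subsections. For a small absolute constant $\delta>0$, we put
$$y_0:=\frac{\log T}{1000\log\log T},\qquad y_j:=y_0^{e^j},$$
and we let $J$ be the largest integer with $y_J\le T^\delta$. Block $0$ consists of the primes $p\le y_0$. For $1\le j\le J$, block $j$ consists of the primes in $(y_{j-1},y_j]$. We write $P_j$ for the product of $(1-X_pp^{-1/2})^{-1}$ over block $j$, and we take $W=W_0W_1\cdots W_J$, where $W_j$ depends only on block $j$. The factor $W_0$ steers $P_0$ to $Ve^{i\theta}$, and the others hold $P_j$ near $1$.

\subsection{The small primes}
The choice of phases below goes back to Bohr; see \cite{BC}. Let $M=\lceil\log\log T\rceil$, and let $\Phi(x)=\sum_{|n|<M}(1-|n|/M)x^n$ be the Fej\'er kernel. For $|x|=1$, the function $\Phi(X_p\bar x)$ is a density and
$$\E\big[\Phi(X_p\bar x)|X_p-x|^2\big]=2/M.$$
Write $f_p(x)=(1-xp^{-1/2})^{-1}$ and $\mu_p(x)=\E[\Phi(X_p\bar x)f_p(X_p)]$. On the unit circle we have $|f_p|\asymp1$ and $f_p(X_p)-f_p(x)\ll p^{-1/2}|X_p-x|$. It follows that
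\begin{gather}
\log\mu_p(x)=-\log(1-xp^{-1/2})+O\big((Mp)^{-1/2}\big),\label{mup}\\
\E\big[\Phi(X_p\bar x)|f_p(X_p)|^2\big]=|\mu_p(x)|^2\big(1+O(1/(Mp))\big).\label{varp}
\end{gather}
As $x$ goes round the unit circle, the main term of \eqref{mup} winds once around $0$ and has modulus $\asymp p^{-1/2}$. Since $M$ is large, the same is true of $\log\mu_p(x)$. We can therefore give $\log\mu_p(x)$ any direction we please.

Choose $x_2,x_3,x_5,\dots$ in turn, so that each $\log\mu_p(x_p)$ points from the sum of the preceding terms towards $\log V+i\theta$. A step of length $h$ changes the distance $q$ from this target to $|q-h|\le\max(q,h)$. The distance thus never exceeds $|\log V|+O(1)$. The steps with $y_0/2<p\le y_0$ have total length
$$\gg\frac{\sqrt{y_0}}{\log y_0}\gg\frac{\sqrt{\log T}}{(\log\log T)^{3/2}},$$
so by \eqref{Vrange} one of them has $h\ge q$. From then on the distance is $O(y_0^{-1/2})$.

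We set $W_0:=\prod_{p\le y_0}\Phi(X_p\bar x_p)$, which has length at most $e^{2My_0}\le N^{1/2}$. By the above, by \eqref{varp}, and since $\sum_{p\le y_0}1/p\le M$, we have
\begin{equation}\label{W0}
\mu(W_0)=(1+o(1))Ve^{i\theta},\qquad\E\big[W_0|P_0|^2\big]\ll V^2.
\end{equation}
The product in \eqref{gdef} is positive, and its logarithmic derivative at $\sigma=\half$ is $\ll\sum_{p\le y_0}p^{-1/2}\log p$. Hence
\begin{equation}\label{W0der}
g_{W_0}'(\half)/g_{W_0}(\half)\ll\log T.
\end{equation}

\subsection{The large primes}
We use truncated Taylor series whose degree varies with the block, a device from \cite{Harper} and \cite{RS}. Fix $1\le j\le J$ and put
$$m_j:=\min(j,J+1-j),\qquad\lambda:=m_j^4,\qquad K:=4\lambda^2,\qquad Z:=\sum_{y_{j-1}<p\le y_j}\frac{X_p}{\sqrt p}.$$
Since $y_0$ is large, we have $\sum1/p\le2$ over the block, and $y_{j-1}\ge2j^{24}\ge2\lambda^6$. In particular $\E|Z|^{2n}\le2^nn!$ for all $n$, and $\E e^{4|Z|}\ll1$.

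Fix a smooth radial probability density on $\C$ supported in $|u|\le\half$, and let $k$ be its convolution with itself. Then $k(0)>0$, and
$$\phi(z):=\int_\C k(u)\cos(\Re(\bar uz))\dd u$$
is the square of a real Schwartz function. Thus $0\le\phi\le1$ and $\phi(z)\ll|z|^{-6}$. We define
$$w:=\int_\C k(u)\sum_{n=0}^{2K}\frac{(-1)^n}{(2n)!}\big(\lambda\Re(\bar uZ)\big)^{2n}\dd u.$$
As $k$ is radial, $w$ is a polynomial in $|Z|^2$ of degree at most $2K$. The Taylor polynomials of the cosine lie alternately above and below it on $\R$, so
\begin{equation}\label{sandwich}
\phi(\lambda Z)\le w\le\phi(\lambda Z)+U,\qquad U:=\frac{|\lambda Z|^{4K}}{(4K)!}.
\end{equation}
Moreover,
\begin{equation}\label{Ubound}
\E U^2\le\frac{(2\lambda^2)^{4K}}{(4K)!}\le\Big(\frac e8\Big)^{16\lambda^2}\le\lambda^{-6}.
\end{equation}

We first bound $\E w$ from below. With $J_0$ the Bessel function, we have
$$\E\phi(\lambda Z)=\int_\C k(u)\prod_{y_{j-1}<p\le y_j}J_0\big(\lambda|u|p^{-1/2}\big)\dd u.$$
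The arguments of $J_0$ are at most $1$, and $J_0(x)\ge1-x^2/4$. So the product is positive on the support of $k$, and is at least $\half$ for $|u|\le1/\lambda$. Therefore
\begin{equation}\label{wmean}
\E w\gg\lambda^{-2}.
\end{equation}
We set $W_j:=w/\E w$. This is a density of length at most $y_j^{4K}$, and $\E W_j^2\ll\lambda^4$ by \eqref{sandwich}--\eqref{wmean}. It does not change when all the $X_p$ are rotated by a common angle. Its coefficients $c(1,n)$ therefore vanish for $n>1$, and
\begin{equation}\label{Wjmu}
\mu(W_j)=\E[W_jP_j]=1.
\end{equation}

Next write $\log P_j=Z+R$. Here $R$ is a sum of independent terms of mean zero, the term for $p$ having modulus at most $1/p$. Thus $|R|\le2$ and $\E|R|^2\le2/y_{j-1}\le\lambda^{-6}$. We use \eqref{sandwich}, and note that $\phi(\lambda Z)\ll\lambda^{-3}$ when $|Z|>\lambda^{-1/2}$, to obtain
\begin{align*}
w|P_j|^2&\le\phi(\lambda Z)e^{2|Z|}+O\big((|R|+U)e^{2|Z|}\big)\\
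&\le e^{2\lambda^{-1/2}}w+O\big((\lambda^{-3}+|R|+U)e^{2|Z|}\big).
\end{align*}
By Cauchy--Schwarz the last error has mean $O(\lambda^{-3})$. Dividing by $\E w$ and using \eqref{wmean}, we get
\begin{equation}\label{Wjsecond}
1\le\E\big[W_j|P_j|^2\big]\le1+O(m_j^{-2}),
\end{equation}
where the lower bound follows from \eqref{Wjmu}. In particular $g_{W_j}(\half)\gg1$, by \eqref{gdef}.

It remains to bound the derivative. Let $a,b$ run over the integers composed of primes of block $j$. We have $\log^2(ab)\le2(\log y_j)^2(ab)^{1/\log y_j}$, so Cauchy--Schwarz and Parseval give
$$|g_{W_j}'(\half)|^2\le\E W_j^2\sum_{a,b}\frac{\log^2(ab)}{ab}\ll\lambda^4(\log y_j)^2\prod_{y_{j-1}<p\le y_j}\Big(1-\frac ep\Big)^{-2}.$$
The product is bounded, and hence
\begin{equation}\label{Wjder}
g_{W_j}'(\half)/g_{W_j}(\half)\ll m_j^8\log y_j.
\end{equation}

\subsection{Combining the blocks}
Since $m_j\le J+1-j$, we have
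\begin{equation}\label{geometric}
\sum_{j=1}^Jm_j^8\log y_j\le\delta\log T\sum_{m\ge1}m^8e^{1-m}.
\end{equation}
We fix $\delta$ so small that the right side is at most $(\log N)/32$. As $W_j$ has length at most $\exp(16m_j^8\log y_j)$, the density $W=W_0\cdots W_J$ has length at most $N$. The formula for $\mu(W)$ follows from \eqref{W0} and \eqref{Wjmu}. Each positive integer occurs at most twice among the $m_j$, so $\sum_jm_j^{-2}\ll1$. By \eqref{W0}, \eqref{Wjsecond} and Mertens' theorem,
$$g_W(\half)=\prod_{p\le y_J}\Big(1-\frac1p\Big)\prod_{j=0}^J\E\big[W_j|P_j|^2\big]\ll\frac{V^2}{\log y_J}\ll\frac{V^2}{\log T}.$$
Finally, \eqref{W0der}, \eqref{Wjder} and \eqref{geometric} give $g_W'(\half)\ll g_W(\half)\log T$. This proves Lemma~\ref{weight}. \qed

\subsection{The normalizing weights}
Take $W$ from Lemma \ref{weight} and substitute $X_p=p^{-it}$. This gives a non-negative function
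$$W(t)=\sum_{(a,b)=1}c(a,b)\Big(\frac ab\Big)^{-it}$$
with at most $N^2$ terms. We choose $T_1\in[T,T+1]$ and $T_2\in[2T-1,2T]$ in $\cT_{\theta+\pi/2}$, and define
$$\omega_{T,V}(t):=\frac{W(t)}{\ell(t)}\qquad(T_1<t<T_2),$$
and $\omega_{T,V}(t):=0$ elsewhere. The non-zero frequencies of $W(t)$ have modulus between $1/(2N)$ and $\log N$. Hence
\begin{equation}\label{intW}
\int_{T/2}^{3T}W(t)\dd t=\frac{5T}2+O(N^3),
\end{equation}
and Lemma \ref{sampling} gives \eqref{glo0}.

For \eqref{loc0}, Lemma \ref{stirling} shows that each unit interval in $(u_1,u_2)$ contains $O(\log\tau)$ points of $\cT_\theta$, at which $\ell(t)\asymp\log\tau$. The bound then follows from the decay of $\exp(-\cosh(t-\tau))$.

\section{The unsigned moments}
\subsection{The local moment}
We prove \eqref{locU}. Let $s_0=\half+i\tau$, let $\mathcal R$ be the positively oriented boundary of the rectangle $-1\le\sigma\le2$, $u_1\le t\le u_2$, and put
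$$h_\tau(s):=\exp\big(1-\cos(s-s_0)\big).$$
Then $h_\tau(s_0)=1$, and $h_\tau(\half+it)=\ell(t)\omega_\tau(t)$ for $u_1<t<u_2$. Since $\cos(3/2)>1/15$, we have
$$|h_\tau(s)|\le\exp\big(1-\tfrac1{15}\cosh(t-\tau)\big)\qquad(-1\le\sigma\le2).$$
On the horizontal sides of $\mathcal R$ we have $\cosh(t-\tau)\gg\log^2\tau$, so there $h_\tau$ is smaller than any fixed power of $1/\tau$. Parts (iii) and (iv) of Lemma \ref{Glemma} now give
\begin{equation}\label{contour}
\int_{\mathcal R}|G(s)h_\tau(s)|\,|\mathrm ds|\ll1.
\end{equation}

If $\tau\in\cT_\theta$, the term $t=\tau$ alone gives \eqref{locU}. Otherwise we integrate $G(s)h_\tau(s)/(s-s_0)$ over $\mathcal R$, on which $|s-s_0|\ge1$. By \eqref{contour} and Lemma \ref{Glemma}(i),
$$G(s_0)+\sum_{t\in\cT_\theta}\frac{F(t)\,\omega_\tau(t)}{i(t-\tau)}\ll1.$$
Multiplying by $1-D(s_0)$, which has modulus at most $2$, we obtain
\begin{equation}\label{interp}
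F(\tau)=\sum_{t\in\cT_\theta}\frac{1-D(s_0)}{i(\tau-t)}F(t)\,\omega_\tau(t)+O(1).
\end{equation}
This is an analogue of the classical cardinal series, with nodes $\cT_\theta$. For each $t\in\cT_\theta\cap(u_1,u_2)$ we have
$$|1-D(s_0)|=|D(\half+it)-D(\half+i\tau)|\le\Big|\int_\tau^t\ell(v)\dd v\Big|\ll|t-\tau|\log\tau.$$
Inserting this in \eqref{interp} proves \eqref{locU}.

\subsection{The second moment}
We prove \eqref{gloU}. Let $S(t)=\sum_{n\le T}n^{-1/2-it}$. By \cite[Theorem 4.11]{Titchmarsh},
$$\zeta(\half+it)=S(t)+O(T^{-1/2})\qquad(T/2\le t\le3T).$$
The function $|S(t)|^2W(t)$ is non-negative, is $O(TN^2)$, and has frequencies of modulus at most $\log T+\log N$. We apply Lemma \ref{sampling} to it, and use \eqref{glo0} and \eqref{intW} to pass between $S$ and $\zeta$. This gives
$$\sum_{t\in\cT_\theta}F(t)^2\,\omega_{T,V}(t)\ll1+\int_{T/2}^{3T}|\zeta(\half+it)|^2W(t)\dd t.$$
Fix $\psi\ge0$ as in Lemma \ref{twisted}, with $\psi=1$ on $[\half,3]$. By that lemma and \eqref{gdef}, the last integral is at most
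$$\int_\R\Big(g_W(\half)\Big(\log\frac t{2\pi}+2\gamma\Big)+g_W'(\half)\Big)\psi\Big(\frac tT\Big)\dd t+O(N^2T^{9/10}).$$
The main term is $O(V^2T)$ by Lemma \ref{weight}. So is the error, because $V=T^{o(1)}$. This proves \eqref{gloU}.

\section{The signed moments}
\subsection{The local moment}
By Lemma \ref{Glemma}(i) and \eqref{contour},
$$\sum_{t\in\cT_\theta}F(t)\,\omega_\tau(t)=\frac1{2\pi i}\int_{\mathcal R}G(s)h_\tau(s)\dd s\ll1.$$
This is \eqref{locS}, and Proposition \ref{prop1} is proved.

\subsection{The weighted moment}
To prove \eqref{gloS}, we put
$$H(s):=\sum_{(a,b)=1}c(a,b)\Big(\frac ab\Big)^{1/2-s}.$$
Then $H(\half+it)=W(t)$ is real, so $H(1-\bar s)=\overline{H(s)}$. Also $H(s)\ll N^4$ for $-1\le\sigma\le2$. We integrate $GH$ around the rectangle $-1\le\sigma\le2$, $T_1\le t\le T_2$. By Lemma \ref{Glemma}(iv) the horizontal sides contribute $O(T^{1/2}N^4)$. By Lemma \ref{Glemma}(ii) the contributions of the two vertical sides to the sum of the residues are complex conjugates. Using also parts (i) and (iii), we find
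$$\sum_{t\in\cT_\theta}F(t)\,\omega_{T,V}(t)=\frac1\pi\Re\Big(e^{-i\theta}\int_{T_1}^{T_2}\zeta(2+it)H(2+it)\dd t\Big)+O(T^{3/5}).$$
The integral equals
$$\sum_{n\ge1}\sum_{(a,b)=1}\frac{c(a,b)}{\sqrt n}\Big(\frac{na}b\Big)^{-3/2}\int_{T_1}^{T_2}\Big(\frac{na}b\Big)^{-it}\dd t.$$
The terms with $na=b$ have $a=1$, and sum to $(T_2-T_1)\mu(W)$ by \eqref{mudef}. In the others $|\log(na/b)|\ge1/(2N)$, so they contribute $O(N^5)$. By Lemma \ref{weight},
$$\sum_{t\in\cT_\theta}F(t)\,\omega_{T,V}(t)=\frac{T_2-T_1}\pi\Re\big(e^{-i\theta}\mu(W)\big)+O(T^{3/5})=\Big(\frac1\pi+o(1)\Big)VT.$$
This is \eqref{gloS}, and Proposition \ref{prop2} is proved.

\end{document}
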